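\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\quad$\Box$\vspace{2ex}}

\title{Pochhammer local systems and arbitrary plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Neto and Silva constructed irreducible rigid Pochhammer local systems of multiplicity one on the complement of a weighted homogeneous plane curve, for generic local data. We construct them for every plane curve germ with a single tangent, a condition that is necessary. We then show that irreducible systems exist for \emph{all} special eigenvalues, unless the projectivized conormal of the curve consists of at most four smooth branches. The number four is optimal. For weighted homogeneous curves we list all the exceptions.
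\end{abstract}

\maketitle

\section{Introduction}

A local system on the punctured Riemann sphere is a tuple of matrices with product one, taken up to simultaneous conjugation. It is rigid when the conjugacy classes of the individual matrices determine it. Riemann and Levelt \cite{Le} used this property to compute hypergeometric monodromy groups. Katz \cite{Ka} obtained all irreducible rigid local systems from those of rank one.

In two variables the punctures are replaced by a reduced plane curve germ $Y$, with multiplicity $m$ and branches $Y_1,\ldots,Y_r$. A \emph{Pochhammer local system of multiplicity one} is a local system of rank $m$ on the complement of $Y$, without nonzero global sections, whose monodromy around each $Y_i$ is a pseudo-reflection. The determinant $\lambda_i\ne1$ of this pseudo-reflection is its \emph{special eigenvalue}. By Neto \cite{Ne}, these local systems describe holonomic systems of multiplicity one along the conormal of $Y$, which extend the systems studied in \cite{SKKO}. We say that $\lambda\in(\C\setminus\{0,1\})^r$ is \emph{realized} if it is the tuple of special eigenvalues of an irreducible Pochhammer local system of multiplicity one.

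Neto and Silva \cite{NS} call a local system \emph{rigid} if it is determined by its restrictions to the tori of the Waldhausen decomposition attached to $Y$. For weighted homogeneous $Y$ they construct irreducible rigid Pochhammer local systems under genericity assumptions \cite[Theorems 7.1 and 7.2]{NS}, and they propose arbitrary curves as the next case. Irreducible curves were treated by Silva \cite{Si}. Representations of the same kind were found for torus knots by Cornwell \cite{Co}, and for iterated torus knots by Cornwell and Hemminger \cite{CH}. We know of no earlier construction for a general reducible curve.

\begin{theorem}\label{A}
If $Y$ has more than one tangent line, no $\lambda$ is realized. If $Y$ has one tangent line, every $\lambda$ outside a finite union of hypersurfaces $\lambda_1^{a_1}\cdots\lambda_r^{a_r}=1$ is realized by a rigid local system.
\end{theorem}

Our main result removes the genericity assumption from the existence statement. Call a branch \emph{elementary} if it is smooth or has the topological type of a cusp $y^k=x^{k+1}$. These are the branches whose projectivized conormal is smooth.

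\begin{theorem}\label{B}
Let $Y$ have one tangent line. Assume that
\begin{equation}\tag{H}
r\ge5\quad\mbox{or}\quad\mbox{some branch of $Y$ is not elementary.}
\end{equation}
Then every $\lambda\in(\C\setminus\{0,1\})^r$ is realized. For each $r\le4$ this conclusion fails for some curve with one tangent line and $r$ elementary branches.
\end{theorem}

\begin{theorem}\label{C}
Let $Y$ be weighted homogeneous with one tangent line. Then $\lambda$ is realized except exactly in the following cases. Curves are given up to topological type, and $\rho$ denotes a primitive cube root of $1$.
\begin{enumerate}
\item $y^k=x^{k+1}$, $k\ge2$, with $(-\lambda_1)^{k+1}=1$ and $\lambda_1\ne-1$.
\item $y(y^k-x^{k+1})=0$, $k\ge1$, $Y_1=\{y=0\}$, with $\lambda_1=-\lambda_2$ or $\lambda_1(-\lambda_2)^k=1$.
\item $y^2=x^6$, with $\{\lambda_1,\lambda_2\}=\{-1,-\rho\}$.
\item $y^3=x^6$, with $\{\lambda_1,\lambda_2,\lambda_3\}=\{-1,\rho,\rho^2\}$.
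\item $y^4=x^6$, with $\{\lambda_1,\lambda_2\}=\{\rho,\rho^2\}$.
\item $y^6=x^8$, with $\lambda_2=-\lambda_1$ and $\lambda_1^4=-1$.
\end{enumerate}
\end{theorem}

The last theorem of \cite{NS} asserts that irreducible special $\mathfrak D$-modules exist for all weighted homogeneous $Y$ and all $\lambda$. If irreducible means simple, these six cases must be excluded from it. Rigidity cannot be added to Theorem \ref{B} (Remark \ref{norigid}). We do not list the exceptional $\lambda$ for curves that fail (H) and are not weighted homogeneous.

In Section \ref{geom} we decompose the complement of $Y$ into the turbines of \cite{NS} and regard the resulting tree as an electrical network. Section \ref{poch} collects general facts on Pochhammer local systems, and Section \ref{turb} constructs local systems on one turbine. In Section \ref{rec} we glue them, developing the extension procedure of \cite[Section 6.2]{NS}, and prove Theorem \ref{A}. The gluing conditions are Kirchhoff's laws with an integer source at each node. In Section \ref{all} we prove the existence part of Theorem \ref{B} by showing that the sources for which the construction fails have density less than one. Section \ref{wh} contains Theorem \ref{C} and the counterexamples. Section \ref{dmod} gives the application to $\mathfrak D$-modules.

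\section{Geometric settings}\label{geom}

Unless otherwise stated, the tangent cone of $Y$ is $\{y=0\}$. We write $E(t)=\exp(2\pi\sqrt{-1}\,t)$.

\subsection{The tree of turbines}

Let $Z$ be a reduced germ that does not contain $\{x=0\}$ and has $m_Z$ Puiseux roots $y(x)$. Let $G(Z)$ be the fundamental group of the complement of $Z$ in the solid torus $|x|=\epsilon$, $|y|\le\epsilon'$, where $\epsilon\ll\epsilon'\ll1$. Let $\alpha$ and $\beta$ be the boundary loops along which only $y$, respectively only $x$, turns. Then $G(Z)$ is the semidirect product of the free group on $m_Z$ meridians, whose product is $\alpha$, by $\langle\beta\rangle$. The local fundamental group of the complement of $Y$ is the quotient of $G(Y)$ by the relation $\beta=1$.

Suppose $m_Z>1$. Let $n/k$, in lowest terms, be the least order of a difference of two roots. After subtracting a polynomial in $x$ from $y$, all roots have order at least $n/k$. If $k=1$ we also arrange that some root has larger order. The roots of larger order form the \emph{shaft} $Z_0$. Put $\iota=1$ if there is a shaft and $\iota=0$ otherwise.

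The other roots begin with $cx^{n/k}$, where $c^k$ takes $\ell\ge1$ distinct values $c_1^k,\ldots,c_\ell^k$. Those beginning with $c_ix^{n/k}$ form the \emph{blade} $Z_i$, a germ in the coordinates given by $x=x_1^k$, $y=c_ix_1^n+y_1$.

Starting from $Y$ and iterating, we obtain a version of the Eggers--Wall tree (see \cite{GGP}). We order it with the root at the bottom. Its \emph{leaves} are the branches of $Y$. Its other vertices are called \emph{nodes} and carry numbers $k,n,\ell,\iota$. The \emph{index} $N$ equals $1$ at the root, is multiplied by $k$ on passing to a blade, and is unchanged on passing to a shaft. The \emph{exponent} $e=n/(kN)>1$ increases strictly along the tree, and we set $e=\infty$ at the leaves. Subscripts indicate the vertex when necessary.

Each vertex $v$ has a group $G_v$, a number of roots $m_v$, and a boundary torus $\T_v$ with loops $\alpha_v,\beta_v$. The region between the torus of a node and the tori of its children is a turbine. Its group $\Pi_v$ is described in \cite[Section 2.1]{NS} and \cite{NS1}. It has generators $\alpha_1,\ldots,\alpha_\ell,\omega,\omega_0$ and a central generator $\delta$, with the relation
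\[
\alpha_1\cdots\alpha_\ell\,\omega=\omega_0 .
\]
If $\kappa n-\kappa'k=1$, the boundary loops in our framings are
\[
\alpha=\delta^\kappa\omega^{-k},\quad \beta=\delta^{-\kappa'}\omega^n,\quad
\alpha_0=\delta^\kappa\omega_0^{-k},\quad \beta_0=\delta^{-\kappa'}\omega_0^n,\quad \beta_i=\delta\alpha_i^{-n}.
\]
When $\iota=0$ one adds the relation $\alpha_0=1$. We have
\begin{equation}\label{prod}
\alpha=\alpha_0\prod_{j=1}^{k}\omega_0^{k-j}(\alpha_1\cdots\alpha_\ell)\,\omega_0^{j-k}.
\end{equation}
The group $G_v$ is the amalgam of $\Pi_v$ with the groups $G_w$ of the children, along the tori $\T_w$. The \emph{local data} of a local system are its restrictions to all the tori $\T_v$. As in \cite{NS}, it is \emph{rigid} if they determine it.

A node is \emph{tight} if $\ell=\iota=1$ and $n=k+1$; this forces $N=1$. A vertex $w$ with parent $p$ is \emph{low} if $N_w=1$ and $e_p<2$. Blades are never low, and neither are the children of a non-root node that is not low. If $w$ is not low, then
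\begin{equation}\label{notlow}
N_we_p\ge N_w+1,\qquad\mbox{and}\qquad n_w>k_w(N_w+1)\ \mbox{ if $w$ is a node.}
\end{equation}
Indeed, if $N_w>1$ and $p'$ is the last node at which the path to $w$ enters a blade, then $N_we_p\ge n_{p'}>N_w$.

\subsection{The electrical network}

Let $r\ge2$, and let $o$ be the lowest node with at least two children. Give the edge from $w>o$ to its parent $p$ the resistance
\[
R_w=\frac1{N_w}\Big(\frac1{e_p}-\frac1{e_w}\Big)>0 .
\]
An ascending path from $p$ through $w$ has resistance at most $1/(N_we_p)<1$. This bound equals $1/n_p$ if $w$ is a blade and $k_p/n_p$ if $w$ is a shaft.

A \emph{potential} is a function $g$ on the vertices $v\ge o$. Its \emph{currents} and its \emph{sources} at the nodes are
\[
u_w=\frac{g_p-g_w}{R_w},\qquad u_o=0,\qquad A_v=\sum_{w\ \mathrm{child\ of}\ v}u_w-u_v .
\]
We use the following standard facts \cite{DS}. A potential is determined by its sources and its values at the leaves, and these are arbitrary. Call a potential \emph{grounded} if it vanishes at the leaves. The grounded potential of a unit source at $v$ is rational and decreases strictly along every path from $v$ to a leaf. Its value at a node $v'$ is symmetric in $v$ and $v'$.

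\section{Pochhammer local systems}\label{poch}

\subsection{Review on local systems on the Riemann sphere}

For $h$ matrices of order $d$ with product one, the \emph{index of rigidity} is the sum of the dimensions of their centralizers minus $(h-2)d^2$. An irreducible tuple has index at most $2$, with equality if and only if it is rigid \cite[Section 1.1]{Ka}. We use two constructions.

\emph{Levelt's tuples} \cite{Le,BH}. Let $\Omega,\Omega_0$ be the companion matrices of two monic polynomials of the same degree, with nonzero constant terms and no common root. Then $\Omega_0\Omega^{-1}$ is a pseudo-reflection, and the resulting triple is irreducible of index $2$.

\emph{Middle convolution} \cite[Chapter 6]{Ka}, \cite{DR}. Let $(B_i)$ be an irreducible tuple on $V$, with product $B$ and at least two nontrivial members, and let $\chi\ne0,1$. There is an irreducible tuple $(B_i')$, with product $B'$, of the same index and of order
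\[
\sum_i\rk(B_i-1)+\rk(\chi B-1)-\dim V,
\]
such that
\[
B_i'|_{\im(B_i'-1)}\sim\chi B_i|_{\im(B_i-1)},\qquad B'|_{\im(B'-\chi)}\sim\chi B|_{\im(\chi B-1)} .
\]

The next lemma follows Katz's proof of his criterion.

\begin{lemma}\label{power}
Let $C$ be irreducible of index $2$. A local system $U$ with the local monodromies of $C^{\oplus a}$ is isomorphic to $C^{\oplus a}$.
\end{lemma}
\pf The direct image of $\mathcal Hom(C,U)$ on the sphere has Euler characteristic $2a$. Hence $\dim\mathrm{Hom}(C,U)+\dim\mathrm{Hom}(U,C)\ge2a$. Each term is at most $a$, so $\dim\mathrm{Hom}(C,U)=a$.\epf

\subsection{Irreducibility and scaling}

Here $Y$ may have several tangents, all distinct from $\{x=0\}$. Let $\mathcal L$ be Pochhammer of multiplicity one, and let $M_1,\ldots,M_m$ be the monodromies of the meridians. Their fixed hyperplanes are independent, and we take them as coordinate hyperplanes. Set $T=M_1\cdots M_m$. The matrix $M_1\cdots M_j$ has the first $j$ columns of $T$ and the last $m-j$ columns of the identity. Thus $T$ determines $\mathcal L$.

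Part $(a)$ below is a form of Formanek's criterion \cite{Fo}. Part $(b)$ refines the compatibility of middle convolution with braids \cite{DR}.

\begin{lemma}\label{scale}
\begin{enumerate}
\item[$(a)$] $\mathcal L$ is irreducible if and only if $T-1$ is invertible and $T$ preserves no proper nonzero coordinate subspace.
\item[$(b)$] If $\chi\ne0$ and all $\chi\lambda_i\ne1$, then $\chi T$ defines a Pochhammer local system with special eigenvalues $\chi\lambda_i$.
\item[$(c)$] If $m\ge2$ and $\rk(T-\lambda_i)\le1$ for some $i$, then $\mathcal L$ is reducible.
\end{enumerate}
\end{lemma}
\pf $(a)$ The image of $T-1$ is the invariant subspace $\sum\im(M_j-1)$, and a coordinate subspace stable under $T$ is stable under each $M_j$. Hence the conditions are necessary. Conversely, let $T-1$ be invertible and let $U$ be invariant. Let $S$ be the set of coordinates that do not vanish on $U$. Then $U$ contains the independent lines $\im(M_j-1)$, $j\in S$. So $U$ is the coordinate subspace of $S$.

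$(b)$ Replacing $T$ by $\chi T$ multiplies the entries $(M_j)_{ij}$, $i\ge j$, by $\chi$. The Hurwitz move $(M_j,M_{j+1})\mapsto(M_jM_{j+1}M_j^{-1},M_j)$ preserves the product. It replaces the coordinates $(z_j,z_{j+1})$ by $(z_{j+1}-cz_j,z_j)$, where $c=(M_j)_{j+1,j}/(M_j)_{jj}$ does not depend on $\chi$. Hence every braid induces the same change of coordinates for $T$ as for $\chi T$.

A tuple defines a local system on the complement of $Y$ exactly when the braid of $Y$ fixes it. Since a tuple is determined by its hyperplanes and its product, this means that the change of coordinates is diagonal.

$(c)$ After Hurwitz moves we have $T_{11}=\lambda_i$. Then the first row or the first column of $T-\lambda_i$ vanishes, and $(a)$ applies.\epf

We can now prove the first assertion of Theorem \ref{A}. Suppose that the first $j<m$ meridians are those belonging to one tangent. The braid of $Y$ conjugates their product by $\alpha^{\pm1}$, so $M_1\cdots M_j$ commutes with $T$. After scaling by a generic $\chi$, the fixed space of $M_1\cdots M_j$ is spanned by the last $m-j$ basis vectors. Hence $T$ preserves this subspace, and $\mathcal L$ is reducible.

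\section{Local systems on a turbine}\label{turb}

\subsection{Numerical local data}

Let $\varsigma_v$ be the product of the signs $(-1)^{k_p-1}$ over the nodes $p$ at which the path from the root to $v$ enters a blade. The \emph{line} $[t,u]_v$ is the character
\[
\alpha_v\mapsto\varsigma_vE(t),\qquad\beta_v\mapsto(-1)^{N_v-1}E(u)
\]
of $\pi_1(\T_v)$. It is \emph{free} if $u\in\Z$. At the root, free means $\beta=1$.

\begin{definition}\rm
A \emph{frame} at a node is a triple $(J,P,Q)$ of subsets of $\Z/n$ of the following kind. If $\ell=1$, then $|J|=k+\iota-1$ and $P=Q=\emptyset$. If $\ell\ge2$, then
\[
|J|=k,\qquad P\subset J,\qquad Q\cap J=\emptyset,\qquad |P|+\iota=|Q|+1\le2 .
\]
Its \emph{degree} is $|Q|+1$. Its \emph{labels} are the $k\ell+\iota-1$ elements of the multiset made of $\ell$ copies of $J$, with $P$ removed once and $Q$ added. Its \emph{sum} is the sum of the labels. The distinct labels form the set $J\cup Q$.
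\end{definition}

\begin{lemma}\label{frames}
\begin{enumerate}
\item[$(a)$] Every residue modulo $n$ is the sum of a frame.
\item[$(b)$] If $\iota=1$ and the node is not tight, every residue is the sum of a frame plus a residue $u\notin J$, with $u\notin Q$ if $\ell\le2$.
\end{enumerate}
\end{lemma}
\pf For $0<h<n$, the sums of $h$ distinct elements of $\{0,\ldots,n-1\}$ fill an interval of $h(n-h)+1\ge n$ integers. This settles the case $\ell=1$.

Let $\ell\ge2$ and $J=\{0,\ldots,k-1\}$. Then $\sum Q-\sum P$ fills $[0,n-1]$ if $\iota=1$. It fills $[1-k,n-2]$ if $\iota=0$, in which case $k\ge2$. This proves $(a)$.

In $(b)$, the number $u+\sum Q-\sum P$ fills $[k,2n-3]$ if $n\ge k+2$, and $[k,2k]$ if $n=k+1$ and $\ell\ge3$. Both intervals contain at least $n$ integers. If $n=k+1$ and $\ell=2$, translating a frame of degree one and $u$ by $1$ changes the total by $2k+1\equiv-1$.\epf

\subsection{Construction}

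For a $\Pi_v$-module $C$ and a child $w$ of $v$, put $C_w=\im(\alpha_w-1)$.

\begin{lemma}\label{local}
Fix a frame at $v$, a number $g\in\C$, and elements $u$ and $u_w$ of $\C/n\Z$, where $w$ runs over the children. Suppose that $\sum u_w-u$ is the sum of the frame. Consider the lines
\[
L_w=[\,g-u_w/(N_we_v),\,u_w\,]_w,\qquad L(j)=[\,g-kj/n,\,j\,]_v ,
\]
where $j$ runs over $u$ and the labels. Assume that $\alpha\ne1$ on each of them, and that
\begin{enumerate}
\item[$(i)$] $u_w\notin J$ if $w$ is the shaft;
\item[$(ii)$] $u_w\ne\sum J$ for each blade $w$, if the degree is one and $\ell+\iota\ge2$.
\end{enumerate}
Then there is an irreducible $\Pi_v$-module $C$ with $C_w=L_w$ for all $w$, whose restriction to $\T_v$ has composition factors $L(j)$.

This restriction is semisimple if $u\notin J\cup Q$. Otherwise it can be taken to have exactly one nontrivial Jordan block, of order two. If $u\in Q$ and $\ell\ge3$, it can also be taken semisimple.

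Moreover $\delta=\pm E(ng)$, with a sign that depends only on $v$. In degree one, $C$ has index of rigidity $2$.
\end{lemma}
\pf We may assume $\varsigma_v=(-1)^{N_v-1}=1$. To get the general case, add $1/2$ to $g$ if necessary, and twist by $(-1)^{N_v-1}$ raised to the winding number of $x$.

Put $\delta=\varepsilon=E(ng)$ and $\xi(j)=E(\kappa'g+j/n)$, so that $\omega=\xi(j)$ on $L(j)$. Let $\zeta_1,\ldots,\zeta_k$ be the $k$-th roots of $\varepsilon^\kappa$. Since $\alpha\ne1$ on our lines, they differ from the $\xi(j)$ and from $\xi(u_0)$.

We need an irreducible solution of $X_1\cdots X_\ell\,\Omega=\Omega_0$ with the following properties. Each $X_i$ is a pseudo-reflection with determinant $t_i=(-1)^{k-1}E(g-u_i/n)$. The matrix $\Omega$ has the eigenvalues $\xi(j)$. The matrix $\Omega_0$ is semisimple, with each $\zeta_h$ occurring $\ell$ times and, if $\iota=1$, with $\xi(u_0)$ occurring once. Note that
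\begin{equation}\label{det}
t_i=t_i'\,\frac{\zeta_1\cdots\zeta_k}{\prod_{j\in J}\xi(j)},\qquad t_i'=E\Big(\frac{\sum J-u_i}n\Big),\qquad\mbox{if }|J|=k .
\end{equation}

For $\ell=1$ take Levelt's tuple. The two spectra are disjoint by $(i)$ and $(ii)$, and the condition on the sum gives $\det X_1=t_1$.

For $\ell\ge2$ we start from an irreducible solution whose order is the degree of the frame. In it, $X_i$ is a pseudo-reflection of determinant $t_i'$, the spectrum of $\Omega$ is $\xi(u),\xi(Q)$, and that of $\Omega_0$ is $\xi(P)$ together with $\xi(u_0)$ if $\iota=1$. The determinants match by the condition on the sum. In degree one such a solution exists, since $t_i'\ne1$ by $(ii)$.

In degree two, choose nonscalar conjugacy classes with these spectra. If $u\in Q$ and $\ell\ge3$ we may instead take $\Omega$ scalar. In either case there are at least four nonscalar classes. When one factor ranges over a nonscalar class of $\mathrm{GL}_2$ and the other is a fixed nonscalar matrix, the trace of the product takes every value, as opposite triangular forms show. Choose all but the last two nonscalar matrices successively, so that the partial products have generic traces. The first two then generate an irreducible group. Choose the next so that the product has the trace required by the last class. This product is nonscalar by genericity, so its inverse lies in that class.

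Now pair the numbers $\xi=\xi(j)$, $j\in J$, with the numbers $\zeta=\zeta_h$. For each pair in turn, apply middle convolution with $\chi=\zeta/\xi$ to $(X_1,\ldots,X_\ell,\Omega/\zeta)$, and multiply the last matrix by $\xi$. The new solution has order $\ell+\rk(\Omega_0-\xi)$. Its pseudo-reflections have their determinants multiplied by $\zeta/\xi$, and
\[
\Omega'|_{\im(\Omega'-\xi)}\sim\Omega,\qquad \Omega_0'|_{\im(\Omega_0'-\zeta)}\sim\Omega_0|_{\im(\Omega_0-\xi)} .
\]
By $(i)$, $\xi$ is an eigenvalue of $\Omega_0$ only when $j\in P$. By \eqref{det}, the $k$ steps produce the required matrices, with the stated Jordan forms.\epf

\subsection{A Jordan block at a tight node}

\begin{lemma}\label{resolvent}
Let $F(z)=(z-b)(z^k-\varepsilon)$ have simple roots, and let $\Omega=\Omega_0+\mathbf x\mathbf y^T$. Assume that $\mathbf x=\sum\mathbf x_\zeta$ and $\mathbf y=\sum\mathbf y_\zeta$, summed over the roots of $F$, with $\Omega_0\mathbf x_\zeta=\zeta\mathbf x_\zeta$ and $\mathbf y_\zeta^T\Omega_0=\zeta\mathbf y_\zeta^T$. If
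\begin{equation}\label{transfer}
1-\mathbf y^T(z-\Omega_0)^{-1}\mathbf x=(z^{k+1}-\varepsilon)/F(z),
\end{equation}
then $\Omega^{k+1}-\Omega_0^{k+1}=\sum F'(\zeta)\,\mathbf x_\zeta\mathbf y_\zeta^T$.
\end{lemma}
\pf The formula for the inverse of a rank one perturbation gives
\[
(z^{k+1}-\varepsilon)\big((z-\Omega)^{-1}-(z-\Omega_0)^{-1}\big)=\sum_{\zeta,\zeta'}\frac{F(z)\,\mathbf x_\zeta\mathbf y_{\zeta'}^T}{(z-\zeta)(z-\zeta')}.
\]
Integrate over a large circle.\epf

\begin{lemma}\label{jordan}
Let $v$ be tight. Let $B$ be a two-dimensional module over $\langle\alpha_0,\beta_0\rangle$ on which $\beta_0$ is a nontrivial unipotent and $\alpha_0$ has the single eigenvalue $t\ne1$. Put $\varepsilon=t^{k+1}$. There is a $\Pi_v$-module $C$ of dimension $k+2$ such that:
\begin{enumerate}
\item[$(a)$] $\beta=1$, and the eigenvalues of $\alpha$ are $(k+1)$-th roots of $\varepsilon$;
\item[$(b)$] $C_0=B$, and $C_1$ is a line on which $\alpha_1=-t$ and $\delta=\varepsilon$;
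\item[$(c)$] $C_0$ generates $C$, and the submodule generated by $C_1$ meets $C_0$.
\end{enumerate}
\end{lemma}
\pf Take $\kappa=\kappa'=1$, $b=t$ and $C=B\oplus\C^k$. On $B$ set $\omega_0=\alpha_0\beta_0$ and $\delta=\alpha_0^{k+1}\beta_0^k$. On $\C^k$ set $\delta=\varepsilon$, and let $\omega_0$ have a basis of eigenvectors $\mathbf x_\zeta$, $\zeta^k=\varepsilon$.

On $B$, the operator $\delta-\omega_0^{k+1}=\varepsilon(1-\beta_0)$ is nilpotent of rank one. We can therefore choose $\mathbf x_b$ and all the $\mathbf y_\zeta$ so that
\[
\delta-\omega_0^{k+1}=\sum F'(\zeta)\,\mathbf x_\zeta\mathbf y_\zeta^T
\]
on $C$. Then $F'(\zeta)\mathbf y_\zeta^T\mathbf x_\zeta=\varepsilon-\zeta^{k+1}$ for every root of $F$, which gives \eqref{transfer}. By Lemma \ref{resolvent}, $\omega=\omega_0+\mathbf x\mathbf y^T$ satisfies $\omega^{k+1}=\delta$. So $\delta$ is central and $(a)$ holds.

We have $C_1=\C\mathbf x$, and \eqref{transfer} at $z=0$ gives $\det\alpha_1=-t$. Finally $(\omega-\omega_0)B=\C\mathbf x$ and $(\alpha_0-1)\mathbf x=(t-1)\mathbf x_b$, which proves $(c)$.\epf

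\section{Reconstruction of a rigid Pochhammer local system}\label{rec}

\subsection{Gluing}

A free line $L=[t,0]_w$ at a child $w$ of $v$ has \emph{continuations} through $v$. These are irreducible $\Pi_v$-modules $C$ with $C_w=L$ and $C_{w'}=0$ for the other children.

If $w$ is the shaft, $C$ has rank one and restricts to $[t,0]_v$. If $w$ is a blade, choose $k$ distinct residues $j$ modulo $n$ with sum zero. Fill in the other children and apply the case $\ell=1$, $\iota=0$ of Lemma \ref{local}, with $g=t$ and $u_w=0$. Then $C$ has index $2$, $\delta=\pm E(nt)$, and $C$ restricts to the sum of the free lines $[t-kj/n,0]_v$. We also use the word continuation for this rule on lines, which makes sense for every $t$.

\begin{theorem}\label{glue}
Let $r\ge2$, and let $g$ be a potential with integer sources such that $\varsigma_iE(g_i)=\lambda_i$ at the leaves. At each node $v>o$ choose a frame with sum $A_v$. At $o$ choose a frame and a residue $u\notin J$, with $u\notin Q$ if $\ell\le2$, adding up to $A_o$; count $u$ as a label of $o$.

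Each label $j$ of $v$ gives a free line $[g_v-kj/n,0]_v$, said to be \emph{born at} $v$. Continue all these lines down to the root. Then $\lambda$ is realized, provided that:
\begin{enumerate}
\item[(A)] the currents satisfy $(i)$ and $(ii)$ of Lemma \ref{local} at each node $v\ge o$, and $u_v\notin J_v\cup Q_v$ for $v>o$;
\item[(B)] $\alpha\ne1$ on the lines obtained at the root.
\end{enumerate}
If $o$ is tight, its blade is a leaf and its shaft is a node $v$, then the conditions in {\rm(A)} at $o$ and on $u_v$ may be replaced by $u_v\in J_v\cup Q_v$.

For $r=1$, condition {\rm(B)} suffices, applied to the free line at the leaf on which $\alpha=\lambda_1$.
\end{theorem}
\pf Adding a generic constant to $g$ preserves the currents and multiplies all values of $\alpha$ by a generic $\chi$. By Lemma \ref{scale} and (B), we may thus assume that $\alpha\ne1$ on every line that occurs, at every vertex.

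By descending induction we construct irreducible $G_v$-modules $V_v$ of dimension $m_v$ in which the meridians are pseudo-reflections. The restriction of $V_v$ to $\T_v$ will be the sum of the free lines born at or continued to $v$ and, if $v>o$, the line
\begin{equation}\label{trunk}
[\,g_v-u_v/(N_ve_v),\,u_v\,]_v=[\,g_p-u_v/(N_ve_p),\,u_v\,]_v .
\end{equation}
The equality in \eqref{trunk} is the definition of $u_v$. At a leaf there is nothing to do.

At a node $v\ge o$ let $C$ be given by Lemma \ref{local}, and at the other nodes let $C=0$. Let $U$ be the direct sum of $C$ and the continuations of the free lines of the children. By \eqref{trunk}, $U_w\simeq V_w$ over $\T_w$. Let $G_w$ act on $U=U_w\oplus\ker(\alpha_w-1)$ through $V_w$ on the first summand and through its quotient $\langle\beta_w\rangle$ on the second. This makes $U$ a $G_v$-module $V_v$.

A nonzero submodule meets some $U_w$, because otherwise $\alpha$ would act trivially on it by \eqref{prod}. It then contains $U_w$. Hence it contains $C$, and so every $U_{w'}$, and so every summand of $U$. Thus $V_v$ is irreducible. At the root all lines are free, so $\beta=1$.

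In the alternative case, the restriction of $V_v$ to $\T_v$ is the sum of free lines and one block $B$ as in Lemma \ref{jordan}. Use that lemma for the module $C$ at $o$. Part $(c)$ gives irreducibility by the same argument. All residues modulo $n=n_o$ are labels of $o$, so $A_o\equiv n(n-1)/2$. The prescribed eigenvalue of the blade is therefore
\begin{equation}\label{tighteig}
(-1)^{k-1}E\big(g_o-(A_o-u_v)/n\big)=-E(g_o+u_v/n).
\end{equation}
Since $u_v$ is an integer, this equals $-t$, as required.\epf

\subsection{Proof of Theorem \ref{A}}

Choose frames of degree one, and $u$ at $o$, so that at each node the residues $-kj$ of the distinct labels are consecutive. Fix integer sources with the corresponding sums. In each continuation through a blade, also take the residues $-kj$ consecutive. Their sum can be made zero because $\gcd(k,n)=1$.

The free lines at $w$ that come from one birth vertex $v$ have the form $[g_v+c,0]_w$ with $c$ rational. We claim that distinct sequences of labels give distinct numbers $c$, lying in an interval of length at most $k_w/n_w$. This holds at $v$, and it is preserved by shafts. If $w$ is a blade of $p$, then $k_w/n_w<1/n_p$, and each $c$ is replaced by $k_p$ numbers spaced $1/n_p$ apart. This proves the claim. It also shows that the continuations through a blade of distinct lines from $v$ have distinct values of $\delta$.

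Each $g_v$, and each difference $g_v-g_{v'}$ with $v\ne v'$, is a nonconstant rational affine function of the values at the leaves. Indeed, the potential without sources that equals $1$ at one leaf and $0$ at the others decreases strictly away from that leaf. So outside finitely many hypersurfaces $\lambda_1^{a_1}\cdots\lambda_r^{a_r}=1$ the following hold:
\begin{itemize}
\item no current $u_w$ with $w>o$ is an integer, and $\alpha\ne1$ on every line;
\item at each node, continuations of lines with different birth vertices have different values of $\delta$, and these differ from the value on $C$.
\end{itemize}
Theorem \ref{glue} then applies without scaling. We show by descending induction that a $G_v$-module $V'$ with the local data of $V_v$ is isomorphic to $V_v$. For leaves this is trivial.

Let $w$ be a child of $v$. The operator $\alpha_w$ is a product of $m_w$ pseudo-reflections, and $\rk(\alpha_w-1)=m_w$. Hence $V'_w=\im(\alpha_w-1)$ is the sum of their images, and $\ker(\alpha_w-1)$ is their common fixed space. These are complementary $G_w$-submodules, and the second is determined by the restriction to $\T_w$. By the Krull--Schmidt theorem $V_w'$ has the local data of $V_w$. So there is an isomorphism $\phi_w:V_w\to V_w'$.

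Next decompose $V_v$ and $V'$ into eigenspaces of $\delta$. On corresponding eigenspaces, each of $\alpha_1,\ldots,\alpha_\ell,\omega,\omega_0$ has the same conjugacy class. Only $\omega_0$ needs comment, and only when $\iota=0$. In that case \eqref{prod} and a dimension count show that an eigenspace $W$ is the direct sum of the spaces $\omega_0^j(\sum_iW_i)$, $0\le j<k$. As $\omega_0^k$ is scalar, this determines the class.

On an eigenspace that comes from the shaft, $\Pi_v$ acts through $\pi_1(\T_v)$. Every other eigenspace of $V_v$ is a multiple of one irreducible module of index $2$. By Lemma \ref{power} there is a $\Pi_v$-isomorphism $\phi:V_v\to V'$.

The automorphism $\phi^{-1}\phi_w$ of $V_w|_{\T_w}$ preserves the isotypic components. Rescale $\phi_w$ so that this automorphism is the identity on the line \eqref{trunk}, if that line is present. A free component $L^{\oplus a}$ corresponds to a summand of $V_v$ made of $a$ copies of the continuation of $L$. Its automorphisms therefore extend to that summand. We can thus modify $\phi$ so that it agrees with every $\phi_w$. Then $\phi$ is $G_v$-equivariant.\epf

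\section{Arbitrary special eigenvalues}\label{all}

Fix $\lambda$, and choose numbers $g_i$ with $\varsigma_iE(g_i)=\lambda_i$. Until Section \ref{small} we assume $r\ge2$.

We may assume that $o$ has a shaft. If it has none, enclose its blades in one solid torus, as in \cite[Section 6.2]{NS}. This replaces $o$ by a node with numbers $(k,n)$ and a single blade, followed by a node with numbers $(1,n)$. The latter has the exponent and the children of $o$, one of which we declare a shaft. It is the new $o$.

A node $v\ge o$ is \emph{active} unless $v=o$ and $o$ is tight. If $o$ is tight we fix $A_o=n(n-1)/2$. All residues are then labels of $o$, and (A) at $o$ says that the currents at $o$ are not integers. Let $\Gamma$ be the tree whose vertices are the active nodes and the leaves; the two edges at a tight $o$ form one edge of $\Gamma$. Let $D$ be the largest number of nodes on a path of $\Gamma$.

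\subsection{Resonances}

Assume $D\ge2$. If $o$ is tight and its blade is a leaf, let $o'$ be its shaft. Otherwise put $o'=o$.

For each active node and each residue of its source, fix labels by Lemma \ref{frames}. Fix also the continuations. The only remaining choice is the vector $A$ of integer sources at the active nodes. Theorem \ref{glue} applies unless $A$ satisfies one of the following \emph{resonances}.

First, there is one resonance for each \emph{inner} edge of $\Gamma$, that is, each edge joining two nodes. It says that the current is an integer.

Second, there are resonances \emph{at} each node $v\ge o$. They have the form $\theta g_v\equiv c\pmod\Z$, with a \emph{weight} $\theta>0$, and their list depends only on $A_v$ modulo $n_v$.
\begin{enumerate}
\item[(R1)] Condition (B) gives $N_v$ resonances of weight $1$ for each distinct label.
\item[(R2)] If $v=o'\ne o$, we exclude $u_v\equiv j\pmod n$ for each residue $j\notin J\cup Q$. The resistance from $v$ to the leaf at $o$ is $(n-k)/n$, so each has weight $1/(n-k)$.
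\item[(R3)] For a leaf at an active node, $(i)$ gives $k$ resonances of weight $1/k$, or $(ii)$ gives at most one of weight $1$.
\item[(R4)] If $v=o$ is tight and its shaft is a leaf $i$, we exclude $u_i\in\Z$. The weight is $1/R_i$.
\end{enumerate}
Let $q_v$ be the total weight at $v$, and $f_v$ the total weight of (R1) and (R2), each maximized over $A_v$. Put
\[
\mu_v=\sum_{i\ \mathrm{leaf\ at}\ v}\frac1{R_i}-q_v .
\]
If $o\ne o'$, then $\mu_o=0$. Counting labels gives
\begin{equation}\label{f}
f_v\le N\min(k\ell+\iota-1,\,k+1)\quad(v>o'),\qquad f_{o'}\le N\min(k\ell+1,\,n).
\end{equation}
For $o'\ne o$ the second bound holds because $h$ distinct labels contribute $h+(n-h)/(n-k)$, where $h\le k+1$, and $h\le k$ if $\ell=1$.

The set of resonant vectors $A$ is periodic, so it has a density. We bound the density by the elementary estimate used for covering congruences. Let $a$ be an integer source vector, with grounded potential $g$ and currents $u$. Adding $a$ to $A$ changes the potential by $g$. A nonzero rational number $t$ has order at least $1/|t|$ modulo $\Z$. Hence:
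\begin{itemize}
\item the resonance on an edge has density at most $|u_w+h|$, for any integer $h\ne-u_w$;
\item if $a_v=0$ and $g_v\ne0$, the resonances at $v$ have total density at most $q_v|g_v|$.
\end{itemize}
In Sections \ref{est} and \ref{main} all potentials are grounded.

\subsection{Two estimates}\label{est}

Let $w>o'$ have parent $p$, and let $g$ be the potential of a unit source at $p$. For a node $w$ put
\[
I_w=\sum_{v\ge w}\frac{\mu_vg_v}{g_p},\qquad \sigma_w=\sum_{v\ge w}\frac{\mu_vg_v}{g_w},\qquad \tau_w=\sum_{v\not\ge w}\frac{\mu_vg_v}{g_p}.
\]
For a leaf put $I_w=1/R_w-1$. The leaf in (R4) is an exception: we put $I_w=0$ and exclude it from the next lemma.

For a tight node $p$, choose among the leaves in or above its blade one whose edge has the largest resistance. Let $p^*$ be the parent of this leaf.

\begin{lemma}\label{up}
\begin{enumerate}
\item[$(a)$] If $w$ is not low, then $I_w\ge N_we_p-1\ge N_w$. If moreover $w$ is a node, the first inequality is strict and $\sigma_w\ge N_w+2$.
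\item[$(b)$] If $w$ is the blade of a tight node $p$, then $I_w\ge k_p+1-g_{p^*}/g_p$.
\item[$(c)$] If $w$ is low, then $I_w>0$. If moreover $w$ is a node, then either $\sigma_w\ge1$, or $w$ is tight with $k_w\ge2$ and $\sigma_w>1-g_{w^*}/g_w\ge0$.
\end{enumerate}
\end{lemma}
\pf Rescale $g$ so that $u_w=1$. All currents above $w$ are at most $1$, so $g_p\le1/(N_we_p)$. For $v\ge w$ with parent $v'$, put
\[
t_v=N_vg_v-u_v/e_v=N_vg_{v'}-u_v/e_{v'} .
\]
This vanishes at the leaves. At a node $v$, the sum of $t$ over the children exceeds $t_v$ by $N_v(k\ell+\iota-1)g_v$. Hence \eqref{f} gives $\sum_{v\ge w}f_vg_v\le-t_w=1/e_p-N_wg_p$.

The currents into the leaves add up to $1$. The weights (R3) contribute at most $\sum R_iu_i\le R^*$, where $R^*$ is the largest resistance of a leaf $i\ge w$. Therefore
\begin{equation}\label{I}
I_w\ge N_w+\frac{1-1/e_p-R^*}{g_p}.
\end{equation}
We have $R^*\le1/(N_we_p)$, strictly if $w$ is a node. With \eqref{notlow} this proves the bounds on $I_w$ in $(a)$. In particular, every blade has $I_w\ge n_p-1$.

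In $(b)$ the numerator in \eqref{I} is $1/n_p-R^*$. This is at least the resistance from $p$ to $p^*$, hence at least $g_p-g_{p^*}$.

Now let $w$ be a node with numbers $k,n,\ell,\iota,N$, and let $I_0$ refer to its shaft. Then
\[
\sigma_w\ge\ell(n-1)+\iota I_0-f_w .
\]
If $w$ is not low, \eqref{notlow} and \eqref{f} give $\sigma_w\ge N+k\ell+\iota(n/k-1-N)$. This is at least $N+2$: when $k\ell=1$ we have $\iota=1$ and $n\ge N+2$.

We prove $(c)$ by descending induction. A leaf has $R_w<1$. For a node we have $N=1$, and $I_0>0$ if there is a shaft. By \eqref{f}, $\ell(n-1)-f_w\ge1$ if $\iota=0$, or $n\ge k+2$, or $k,\ell\ge2$. If $k=1$, then $\ell(n-1)\ge f_w$ and $I_0\ge1$. In the remaining case $w$ is tight, $f_w=k$, and $(b)$ applies.\epf

\begin{lemma}\label{down}
Let $w>o'$ be a node. Then $\tau_w\ge-N_w-1$. Suppose that $w$ is low or is the shaft of a tight $o'$. Then $\tau_w\ge0$ if $o'$ is not tight, and $\tau_w\ge-g_{o'^*}/g_p\ge-1$ if $o'$ is tight.
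\end{lemma}
\pf We use ascending induction. Let $k,n,\ell,N$ refer to $p$. We have
\[
\tau_w\ge\theta\tau_p+\sum_{w'\ne w}I_{w'}-f_p ,
\]
where $w'$ runs over the other children of $p$. Here $\theta\in(0,1)$ is the ratio of the potentials at the parent of $p$ and at $p$. The first term is absent if $p=o'$.

Suppose that $p>o'$ is not low. Then $I_{w'}\ge N_{w'}$ and $f_p\le N_w+\sum N_{w'}-N$. These give the first bound.

Otherwise $\theta\tau_p-f_p\ge-N(k\ell+1)$. Each blade contributes at least $kN$. The shaft contributes at least $0$, and at least $N$ if $N>1$; in that case $p=o$, which has a shaft. This again gives the first bound.

In the second assertion $w$ is a shaft, $N=1$, and $p$ is low or equals $o'$. The blades contribute at least $\ell(n-1)$. By \eqref{f} this is at least $f_p$, unless $p=o'$ is tight. In that case $f_p\le k+1$, and Lemma \ref{up}$(b)$ applies.\epf

\subsection{The general case}\label{main}

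\begin{theorem}\label{density}
If $D\ge3$, or if $D=2$ and {\rm(H)} holds, the resonant vectors have density less than one. Hence $\lambda$ is realized.
\end{theorem}
\pf \emph{Case $D=2d+1$.} Let $c$ be the middle node of a longest path, and let $g$ be the potential of a unit source at $c$. Let $\Gamma_j$ be the limbs of $\Gamma$ issuing from $c$. A tight $o$ belongs to the limb that contains its edge. At least two limbs are \emph{deep}, meaning that they contain $d$ active nodes on a path from $c$.

Let $K_j$ be the sum of $|u|$ over the inner edges of $\Gamma_j$ and of $q_vg_v$ over its nodes. Put
\[
\Sigma=\sum_v\mu_vg_v=1-\sum_vq_vg_v,\qquad \Delta=\sum_{i\ \mathrm{leaf}}\big(d+1-\mathrm{dist}_\Gamma(c,i)\big)u_i\ge0 .
\]
The current in an edge is the sum of the currents into the leaves beyond it. Hence
\[
\sum_jK_j+q_cg_c=d+1-\Sigma-\Delta .
\]

Let $\eta_j>0$ generate the group spanned by the ratios $g_v/g_c$, for $v$ active and outside $\Gamma_j$. These ratios include $1$ and $d$ distinct numbers in $(0,1)$. So $1/\eta_j$ is an integer, and $1/\eta_j\ge d+1$. By symmetry, a unit source at such a $v$ induces the potential $(g_v/g_c)g$ on $\Gamma_j$ and at $c$. Thus the resonances of $\Gamma_j$ have density at most $\eta_jK_j$.

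Let $\eta=\eta_{j_0}$ be the largest $\eta_j$. A deep limb other than $\Gamma_{j_0}$ gives $d$ distinct ratios in $(0,1-\eta]$. One of them, or a difference of two, lies in $(0,(1-\eta)/d]$. So the resonances at $c$ have density at most $q_cg_c(1-\eta)/d$. Adding up, the total density is at most
\begin{equation}\label{odd}
1-\eta(\Sigma+\Delta)-\big(1-(d+1)\eta\big)\Big(1-\frac{q_cg_c}d\Big)-\sum_j(\eta-\eta_j)K_j .
\end{equation}
If $\Sigma>0$, then $q_cg_c<1$ and we are done.

If $c>o'$, then $\Sigma/g_c=\sigma_c+\theta\tau_c$ with $0<\theta<1$. If $c=o'$, two children of $c$ are nodes, so $\Sigma/g_c>\ell(n-1)+\iota I_0-f_c$. By Lemmas \ref{up} and \ref{down} and by \eqref{f}, we have $\Sigma>0$ unless $c$ and $o'$ are both tight.

Assume that they are tight and that $\Sigma\le0$. Let $k,n$ refer to $c$. At most one child of $c$ is a leaf, and none is if $c=o'$. Hence $q_c\le n$. The limb of the blade of $c$ and the limb below $c$ each contain a path to a leaf with resistance at most $1-1/e_c=1/n$. Each therefore carries a current of at least $ng_c$, and $q_cg_c\le ng_c\le1/2$.

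If $c=o'$, then $\Sigma>-g_c$, and the leaf at $o$ gives $\Delta\ge g_c$. So \eqref{odd} is less than $1$.

If $c>o'$, the lemmas give $k\ge2$ and
\[
\Sigma>g_c-g_{c^*}-g_{o'^*}\ge-g_c .
\]
Suppose that one of $c^*,o'^*$ is at distance less than $d$ from $c$. Its leaf then adds at least its potential to $\Delta$, so $\Sigma+\Delta>0$ and we are done.

Otherwise both are at distance $d$, and one of them has potential greater than $g_c/2$. The ratios along the path to it are then not $1,\frac d{d+1},\ldots,\frac1{d+1}$. So $\eta_j\le1/(d+2)$ for the limb $\Gamma_j$ containing the other. If $\eta\le1/(d+2)$, the product subtracted in \eqref{odd} is at least $\eta/2\ge\eta g_c$. If $\eta=1/(d+1)$, note that $K_j+\Delta$ is at least $d$ times the current entering $\Gamma_j$. Since $n\ge3$,
\[
\eta\Delta+(\eta-\eta_j)K_j\ge\frac\eta{d+2}\,dng_c\ge\eta g_c .
\]
In both cases \eqref{odd} is less than $1$.

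\medskip
\emph{Case $D=2d$.} Consider the middle edge of a longest path, of resistance $R$. Let $w$ be its upper end and $w^-$ its other end. If the edge passes through a tight $o$, let $w$ be the shaft of $o$. Let $\Gamma^+\ni w$ and $\Gamma^-\ni w^-$ be the two sides, with $o$ placed in $\Gamma^-$.

On each side, let $g$ be the potential produced by a unit current entering along the middle edge. Put $\varrho^+=g_w$ and $\varrho^-=g_{w^-}$. Define $K^\pm$ as before, leaving out the middle edge. Let $\eta^\pm\le1/d$ generate the group spanned by the ratios $g_v/\varrho^\pm$, for $v$ active in $\Gamma^\pm$.

Put $\bar R=R+\varrho^++\varrho^-$. A unit source at an active node $v$ sends the current $g_v/\bar R$ to the other side. Opposite unit sources at $w$ and $w^-$ give the current $1-R/\bar R$ in the middle edge. So the total density is at most
\begin{equation}\label{even}
\big(R+\eta^+\varrho^+K^-+\eta^-\varrho^-K^+\big)/\bar R .
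\end{equation}
Write $K^+=d-\sigma\varrho^+$ and $K^-=d+\theta\varrho^-$. Then \eqref{even} is less than $1$ if $\sigma>\theta$.

As in the first case, $K^\pm\le d-\sum_{v\in\Gamma^\pm}\mu_vg_v$, and a leaf at less than maximal distance lowers this bound by at least its current. Thus $\sigma\ge\sigma_w$ and $\theta\varrho^-\le-\tau_wg_p$, where $p$ is the parent of $w$. The lemmas give $\sigma>\theta$ unless $o'$ is tight and $w$ is low or is the shaft of $o$. In that case
\[
\sigma>0,\qquad \theta\le g_{o'^*}/\varrho^-\le1,\qquad \varrho^-<1 .
\]

Let $d\ge2$. We may assume that $o'^*$ is at distance $d-1$ from $w^-$, since otherwise $\theta\le0$. Then $\theta<1$, so we may assume that $w$ is tight with $k_w\ge2$. We may also assume that $w^*$ is at distance $d-1$ from $w$, since otherwise $\sigma>1$. If $\sigma\le\theta$, one of the ratios $g_{w^*}/\varrho^+$ and $g_{o'^*}/\varrho^-$ exceeds $1/2$. So one of $\eta^\pm$ is at most $1/(d+1)$.

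If $\eta^+\le1/(d+1)$, then $\eta^+K^-<1$ and $\eta^-K^+<1$. If $\eta^-\le1/(d+1)$, then $\varrho^+\le1/3$ gives
\[
\eta^+\varrho^+K^-+\eta^-\varrho^-K^+<\varrho^++\frac{\varrho^+\varrho^-}d+\frac{d\varrho^-}{d+1}\le\varrho^++\varrho^- .
\]
In both cases \eqref{even} is less than $1$.

Let $d=1$. A node $v>o'$ whose children are leaves satisfies
\[
q_v\le\begin{cases}N(k-1)&\mbox{if }\ell+\iota=1,\\ Nk+2&\mbox{if }\ell=\iota=1,\\ \max\big(Nk+\ell+\iota,\ N(k+1)+\iota\big)&\mbox{if }\ell\ge2.\end{cases}
\]
Hence $\sigma=\ell n+\iota n/k-q_w>1$, unless $w$ is tight. If $w$ is tight, the leaves of $\Gamma^+$ are two elementary branches. The same is true of $\Gamma^-$ if $o'\ne o$.

If $o'=o$, then $w^-$ is the blade of $o$. In terms of its numbers, $\varrho^-=k/(n(k\ell+\iota))$, $q_o=N+1$ and $g_o=\varrho^-+1/(N+1)-k/n$. This gives
\[
\theta=q_{w^-}-(N+1)(k\ell+\iota-1).
\]
So $\theta\le0$ unless $k=\ell=1$, and then the leaves of $\Gamma^-$ are again two elementary branches. Thus $\sigma\le\theta$ forces $Y$ to consist of four elementary branches, contrary to (H).\epf

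\subsection{The cases $r=1$ and $D\le1$}\label{small}

We use an obvious fact. If $X\subset\Z/n$ and $n>2|X|+2$, every residue is a sum of two distinct elements outside $X$.

Let $v$ be a vertex with no branching below it. Let $\mathcal B_v$ be the set of values of $\alpha$ on those free lines at $v$ for which no choice of continuations satisfies (B).

\begin{lemma}\label{bad}
If there is exactly one node below $v$ and it has $n=k+1$, then $\mathcal B_v=\{t\ne-1:(-t)^n=1\}$. Otherwise $\mathcal B_v\subset\{1\}$. In particular $|\mathcal B_v|\le N_v$.
\end{lemma}
\pf At the root $\mathcal B_v=\{1\}$. Otherwise let $k,n,N$ refer to the parent of $v$. By induction, we need $k$ distinct residues with sum zero that avoid at most $N$ given residues. If $n>k(N+1)$, then $n>2(N+k-2)+2$. We can then choose $k-2$ residues freely and complete them by a pair.

By \eqref{notlow}, the remaining case is $N=1$ and $n<2k$. We need a complement of $n-k$ residues, with given sum, that contains the forbidden residue. If $n-k\ge3$, choose $n-k-2$ residues including it, and complete them by a pair. If $n-k=2$, the complement is $\{j,-j\}$; this fails only for $j=0$, that is, for $t=1$. If $n-k=1$, the eigenvalues at the root are the numbers $-t\zeta$ with $\zeta^n=1\ne\zeta$.\epf

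This proves the existence statement of Theorem \ref{B} for $r=1$. The case $D=0$ is excluded by (H). Two cases with $D=1$ remain.

\medskip
\noindent\emph{First case: $o$ is active and its children are leaves.} Put $M=k\ell+1$. Increasing $A_o$ by $1$ increases $g_o$ by $k/(nM)$, the blade currents by $k/M$, and the shaft current by $1/M$.

Fix a frame of degree one, put $u=A_o-\ell\sum J$, and let $A_o$ run modulo $nM$. The condition $u\notin J$ excludes $kM$ values, and $(i)$ and $(ii)$ exclude at most $k+\ell$. Each element of $\mathcal B=\mathcal B_o$ excludes at most $k$ values through the labels in $J$, and at most $\gcd(\ell,n)$ through $u$. So $\lambda$ is realized if
\begin{equation}\label{count}
(n-k)M>k+\ell+|\mathcal B|\,\big(k+\gcd(\ell,n)\big).
\end{equation}
If $k,N\ge2$ this holds, because $n-k\ge kN+1\ge N+3$ and $M\ge k+\ell$.

If $k\ge2$ and $N=1$, let $A_o$ run modulo $M$ and use Lemma \ref{frames}$(b)$. It suffices that neither $ng_o$ nor any leaf current be an integer. This excludes at most $\ell+2$ values, and at most two if $\ell=1$. That is fewer than $M$.

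Let $k=1$, so that $M=r$, and put $\Lambda=\lambda_1\cdots\lambda_r$. With a frame of degree one, $\alpha_o$ has an eigenvalue $s$ of multiplicity $r-1$ and an eigenvalue $t$. The $nr$ values of $A_o$ give all solutions of the first two equations in
\begin{equation}\label{st}
s^{r-1}t=\Lambda,\qquad s^n=t^n,\qquad s\ne t,\qquad s\ne\lambda_1,\ldots,\lambda_r,\qquad s,t\notin\mathcal B ,
\end{equation}
and $\lambda$ is realized if \eqref{st} is solvable.

If the branches are not elementary, then $|\mathcal B|\le1$ and $n\ge5$, so \eqref{count} holds. If they are elementary, \eqref{count} holds when $n\ge N+3$, and when $n=N+2$ and $r-1\nmid n$. The other cases allowed by (H) are covered as follows.
\begin{itemize}
\item Let $N=1$, $n\le3$ and $r\ge4$. Take $J=P=\{0\}$, $Q=\{1\}$ and $u=-1$. Then $s=E(g_o)$ can be any $r$-th root of $\Lambda$. It suffices that $s^n\ne1$ and that $s$ differ from the eigenvalue of the shaft. This excludes at most $1+\gcd(r,n)<r$ roots.
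\item Let $N\ge2$, $n=N+2$, $r-1\mid n$ and $r\ge5$. Only the elements $b\in\mathcal B$ with $b^{nr}=\Lambda^n$ exclude anything. If all elements satisfied this equation, $N+1$ would divide $r$. That is incompatible with $r-1\mid N+2$ and $r\ge5$. So we may replace $|\mathcal B|$ by $N-1$ in \eqref{count}, which then holds.
\item Let $N\ge2$ and $n=N+1$. The last condition in \eqref{st} holds unless $(-s)^n=1$. So \eqref{st} is solvable if $r(n-1)>r+n$. This leaves only $(n,r)=(3,2),(4,2),(3,3)$.
\end{itemize}

\noindent\emph{Second case: $o$ is tight and its children are a leaf and a node $v$.} Let $k,n,\ell,\iota,N$ refer to $v$, and put $k'=n-k$. The resistance from $v$ to the leaf at $o$ is $k'/n$. Put
\[
M=\ell kk'+k+k'\quad(\iota=1),\qquad M=\ell k'+1\quad(\iota=0).
\]
Increasing $A_v$ by $1$ increases $ng_v$ and the blade currents by $k^\iota k'/M$. It increases the shaft current by $k'/M$, and the current into the leaf at $o$ by $k^\iota/M$. All these fractions are reduced.

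Let $A_v=1,\ldots,M$. Integer currents occur for at most $\ell+\iota+1$ of these values, and for at most one if $\ell+\iota=1$. Up to a constant, $n_og_o$ is $N$ times the current into the leaf at $o$. So the lines born at $o$ violate (B) for at most $N$ values. By Lemma \ref{bad}, applied with the leaf at $o$ forgotten, the same holds for the lines born at $v$. Thus at most $\ell+\iota+1+2N$ values are excluded, and at most $1+2N$ if $\ell+\iota=1$.

If $N\ge2$, then $k'\ge kN+1$. If $\iota=1$, (H) gives $\ell\ge3$ or $k,k'\ge2$. Comparing with $M$, some value remains unless $N=1$ and one of the following holds.

\emph{$(a)$ $\iota=0$, $\ell=1$, $k'=2$.} Here $M=3$. Choose $A_v$ so that the currents are not integers and the lines born at $o$ satisfy (B). At most one label is forbidden at $v$. Since $n\ge5$, the three residues outside $J$ can be chosen to include it.

\emph{$(b)$ $\iota=0$ and $\ell\ge2$, or $k=k'=1$.} Here $M\ge5$ by (H), and $\ell+\iota\le M-1$. Apart from the conditions at the leaves of $v$, at most three values are excluded. Translating a frame by $1$ changes its sum by $k\ell+\iota-1\equiv-M\pmod n$. Put $\gamma=\gcd(M,n)$.

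If $\gamma=1$, every residue is the sum of a frame of degree two. Only the shaft can then exclude a further value.

If $\gamma>1$, each frame has $\gamma$ translates with the same sum and with distinct $\sum J$. A leaf excludes at most one translate, and it does so for at most one value of $A_v$. So at most $3+(M-1)/\gamma$ values are excluded. This is less than $M$, since $M\ge5$ and $\gamma\mid M$.

This completes the proof of the existence statement of Theorem \ref{B}.

\section{Application to the weighted homogeneous curves}\label{wh}

\subsection{Proof of Theorem \ref{C}}

Lemma \ref{bad} gives existence for $r=1$ outside case (1). If $o$ is tight with two leaves, then $\lambda_1=E(g_o-ku_0/n)$ and, by \eqref{tighteig}, $\lambda_2=-E(g_o+u_0/n)$. Hence $E(u_0)=-\lambda_2/\lambda_1$ and $E(ng_o)=\lambda_1(-\lambda_2)^k$. So Theorem \ref{glue} applies outside case (2).

All other curves belong to the first case of Section \ref{small}. It leaves five triples $(N,n,r)$, for which we solve \eqref{st} directly.

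For $(1,3,2)$ and $(2,3,2)$, the first three conditions give two opposite unordered pairs $\{s,t\}$. Both are excluded only if one is $\{\lambda_1,\lambda_2\}$ and the other meets $\mathcal B$. This gives cases (3) and (5).

For $(3,4,2)$, there is one pair with $t=-s$ and $s^4=\Lambda^2$, and there are two with $s^4=-\Lambda^2$. A pair meets $\mathcal B$ exactly when $s^4=1$. All three are excluded only in case (6).

For $(1,2,3)$ we need a cube root $s$ of $-\Lambda$ outside $\{\pm1,\lambda_1,\lambda_2,\lambda_3\}$. The three roots have product $-\Lambda$, so they are not the three $\lambda_i$. If all are excluded, one is $\pm1$, and $\lambda$ consists of $\pm\rho,\pm\rho^2,\mp1$. Since $\lambda_i\ne1$, this is case (4).

For $(2,3,3)$, one of $\rho\Lambda,\rho^2\Lambda$ differs from $-1$. The product of its cube roots is not $\Lambda$, so one of them solves \eqref{st}.

Conversely, suppose that one of the listed tuples is realized. The central element $\delta=\alpha^n$ is a scalar $\varepsilon$, so $\alpha$ is diagonalizable. By Lemma \ref{scale}, $1$ is not an eigenvalue of $\alpha$. In cases (3) and (4), that lemma shows that the eigenvalues of $\alpha$ solve \eqref{st}, which is impossible.

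In the other cases $n=k+1$ and $\omega=\alpha$. An eigenspace of $\omega$ or $\omega_0$ of dimension greater than $\ell$ would contain an invariant line. So all multiplicities are at most $\ell$, and each $k$-th root of $\varepsilon$ occurs $\ell$ times in $\omega_0$. We now take determinants in $\alpha_1\cdots\alpha_\ell\omega=\omega_0$.

In case (1), the spectrum of $\alpha$ consists of the $n$-th roots of $\varepsilon=(-\lambda_1)^n$ other than $-\lambda_1$. It therefore contains $1$.

In case (2), all $n$-th roots of $\varepsilon=\lambda_1(-\lambda_2)^k$ occur in $\alpha$, so $\varepsilon\ne1$. The remaining eigenvalue of $\omega_0$ is $-\lambda_2$. If $\lambda_1=-\lambda_2$, it is also an eigenvalue of $\omega$. Since $\omega-\omega_0$ has rank one, these matrices then have a common left or right eigenvector.

In cases (5) and (6), the characteristic polynomial of $\alpha$ is
\[
\frac{(z^n-\varepsilon)^2}{(z+s)(z+t)},\qquad st=\Lambda .
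\]
The index of rigidity is $4$ if $s=t$, and $2$ otherwise. Hence $s\ne t$, and then $\varepsilon\ne1$. For the listed $\lambda$ this forces $\{s,t\}=\{\lambda_1,\lambda_2\}$. The local monodromies are then those of a direct sum of two Levelt tuples, one for each branch. This contradicts Lemma \ref{power}.\epf

\begin{remark}\label{norigid}\rm
Let $Y=\{y^r=x^{2r}\}$ with $r\ge6$ even, and let the $\lambda_i$ be the $r$-th roots of a number $c\ne0,1$. By Theorem \ref{B}, $\lambda$ is realized. In a realization, $\alpha$ has eigenvalues $s$ and $-s$ with multiplicities $a$ and $r-a$, and the index of rigidity is $2r-2a(r-a)$. If the realization were rigid we could take $a=r-1$. Then $s^r=c$, contrary to Lemma \ref{scale}$(c)$. So no realization is rigid.
\end{remark}

\subsection{An example with four branches}

Theorem \ref{C} gives the last assertion of Theorem \ref{B} for $r\le3$. For $r=4$ take
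\[
Y=\{(y^3-x^6)(y^5-x^6)=0\}.
\]
Let $\lambda_1,\ldots,\lambda_4$ be the four roots of $z^4=-1$, with $\lambda_4$ attached to the cusp. Suppose that $\lambda$ is realized, and scale by a generic $\chi$. We get an irreducible module $V$ in which $\chi$ is not an eigenvalue of $\alpha$.

The root is tight with $k=5$, so $\omega=\alpha$ and $\delta=\alpha^6$. We have $V=V_0\oplus\ker(\alpha_0-1)$ with $\dim V_0=3$. Write $\omega-\omega_0=\mathbf x\mathbf y^T$. Since $\delta$ is central, it acts on $\mathbf x$ and on $\mathbf y^T$ by one scalar $\varepsilon$.

The $\Pi$-module $C=\C[\omega]\mathbf x$ has dimension at most $6$, and $V=V_0+C$ by \eqref{prod}. If $C\cap V_0=0$, then $C=\ker(\alpha_0-1)$ would be a submodule of $V$. So $\dim C=6$. The characteristic polynomials of $\omega$ and $\omega_0$ on $C$ are $z^6-\varepsilon$ and $(z-b)(z^5-\varepsilon)$, where $b^5\ne\varepsilon$. Determinants give $b=-\chi\lambda_4$. The same argument applies to $\mathbf y$ in the dual module. By Lemma \ref{resolvent},
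\[
\delta(1-\beta_0)=(b^5-\varepsilon)\,\mathbf x_b\mathbf y_b^T\ne0\qquad\mbox{on }V_0 .
\]

Let $U\subset V_0$ be stable under the group of the shaft. If $\mathbf y_b^TU=0$, then $U$ is a submodule of $V$. Otherwise $\mathbf x_b\in U$, and $U+C$ is a submodule of $V$. Hence $V_0$ is irreducible, and the central element $\alpha_0^2\beta_0=\alpha_0\omega_0$ acts on it by a scalar $\chi^2s^2$.

On the plane $V_0\cap\ker\mathbf y_b^T$ we have $\beta_0=1$. There $\alpha=\alpha_0$ is diagonalizable, with eigenvalues $\chi s$ and $\pm\chi s$ for a suitable sign of $s$. Let $\chi t$ be the third eigenvalue of $\alpha_0$ on $V_0$. Then
\[
s^2=-t\lambda_4,\qquad \pm s^2t=\lambda_1\lambda_2\lambda_3=\lambda_4^{-1},\qquad \varepsilon=\chi tb^5=-\chi^6s^2 .
\]

With the lower sign, $s^4=1$. Then $s=\pm1$ or $\varepsilon=\chi^6$, and in both cases $\chi$ is an eigenvalue of $\alpha$. With the upper sign, $s^4=-1$, so $s=\lambda_i$ for some $i$. If $i\le3$, the proof of Lemma \ref{scale}$(c)$ shows that $V_0$ is reducible. If $i=4$, then $t=-s$, so $\beta_0=1$ on $V_0$. Each case is a contradiction. The proof of Theorem \ref{B} is complete.

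\section{Special $\mathfrak D$-modules}\label{dmod}

Let $X=(\C^2,0)$. We use two results in the terminology of \cite[Section 8]{NS}.

First, consider a regular holonomic $\mathfrak D_X$-module with characteristic variety $T^*_YX\cup T^*_XX$. It comes from an $\mathcal E_X$-module if its de Rham complex is a sheaf with zero stalk at the origin (\cite{Ne}, \cite[Theorem 8.4]{NS}). It is \emph{special} if it and its dual both come from $\mathcal E_X$-modules. Second, a special module is generated by a multivalued holomorphic function ramified along $Y$ \cite[Theorem 8.9]{NS}.

\begin{theorem}
Suppose that $\lambda$ is realized; this holds for all $\lambda$ if $Y$ has one tangent line and satisfies {\rm(H)}. Then there is a simple special $\mathfrak D_X$-module with multiplicity one along the conormal of each $Y_i$ and with special eigenvalues $\lambda_i$. It is generated by a multivalued holomorphic function ramified along $Y$.
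\end{theorem}
\pf Let $\mathcal L$ realize $\lambda$, and let $j$ be the inclusion of $X\setminus Y$. Let $\mathfrak M$ be the simple regular holonomic module whose de Rham complex is the intersection complex of $\mathcal L$. Away from the origin this complex is $j_*\mathcal L$. So the multiplicities along the conormals of the branches equal one.

Split the Milnor sphere into two solid tori, the first containing the link of $Y$. On each meridian disk of the first, $j_*\mathcal L$ has no sections and has Euler characteristic zero, so it is acyclic. It is also acyclic on the second solid torus and on the common boundary, because $\alpha-1$ is invertible. Hence $j_*\mathcal L$ is acyclic on the sphere, and the intersection complex has zero stalk at the origin.

Since the rank of $\mathcal L$ is the multiplicity of $Y$, Kashiwara's index formula shows that $T_0^*X$ has multiplicity zero in $\mathfrak M$. So $\mathfrak M$ comes from an $\mathcal E_X$-module. The same argument applies to the dual of $\mathcal L$, and therefore $\mathfrak M$ is special.\epf

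\end{document}
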